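# Family rigidity in integral K-theory at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Ma proved that the Dirac operator on loop space, twisted by a positive energy loop group representation, is rigid in families after applying the Chern character. We prove rigidity of the index bundle itself, torsion included, for every level and every simply connected compact group. We also replace the equivariant anomaly condition by a non-equivariant condition together with a numerical condition on the weights. Under the rational hypothesis of Liu and Ma, rigidity can fail only at primes dividing the order of the anomaly class, and examples show that these primes must be excluded.

## 1. Results

Let $S=S^1$, let $z$ be its standard character, and let $u=c_1(z)\in H^2(BS)$. Cohomology has integer coefficients. Let $\pi:M\to B$ be a smooth fibre bundle, with $M$ and $B$ closed and connected and with fibre $X$ of dimension $d$. Suppose that $S$ acts smoothly on $M$ and preserves each fibre. Write $TX$ for the vertical tangent bundle and $F=M^S$.

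An equivariant spin or spin$^c$ structure on $TX$ gives a Gysin map
$$\pi_!:K_S(M)\to K_S^{-d}(B)=K^{-d}(B)[z,z^{-1}].$$
This is the index of the family of twisted Dirac operators [AS]. For a real bundle $U$ put
$$\operatorname{Wit}(U)=\bigotimes_{j\ge1}\operatorname{Sym}_{q^j}(U\otimes\mathbb C).$$
Write $\lambda=\frac12p_1$ for the spin characteristic class.

Assume that $TX$ is equivariantly spin. Let $G$ be a simply connected compact Lie group and $P\to M$ an $S$-equivariant principal $G$-bundle. Let $E=\bigoplus_{n\ge0}E_n$, with $\dim E_n<\infty$, be a positive energy representation of the loop group of $G$ of level $\kappa\in H^4(BG)$. Define
$$I=\pi_!\Big(\operatorname{Wit}(TX)\otimes\sum_n q^n\,P\times_GE_n\Big)=\sum_{n,h}I_{n,h}\,q^nz^h,\qquad I_{n,h}\in K^{-d}(B),$$
$$\omega=\kappa(P)_S-\lambda(TX)_S\in H^4_S(M).$$
We call $I$ *rigid* if $I_{n,h}=0$ for all $h\neq0$. If $P$ is the $\mathrm{Spin}(2l)$-bundle of a vector bundle $V$ and $E$ has level $m$, then $2\omega=m\,p_1(V)_S-p_1(TX)_S$.

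### Previous results

Witten's rigidity conjectures were proved by Taubes [Ta] and Bott–Taubes [BT]. Liu [Li] extended them to all levels for a single manifold, and Ando [An] refined this in complex equivariant elliptic cohomology. For families, the best results I know are of two kinds.

* **All levels, modulo torsion.** Suppose that $d$ is even and $\omega=eu^2$ rationally. Liu and Ma [LM, Theorem 1.2, Corollary 1.1] proved that the Chern character of $I$ is rigid if $e=0$ and zero if $e<0$. Dong, Liu and Ma [DLM] extended this to modules over vertex operator algebras, again modulo torsion.
* **Level one, with torsion.** Suppose that $\omega=eu^2$ integrally. Liu, Ma and Zhang [LMZ1, LMZ2] proved rigidity and vanishing in $K_S(B)$ for the level one modules built from spinors and exterior powers. They also treated spin$^c$ fibres; see [YL] for a further variant. These proofs use the explicit product form of the modules.

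### New results

**Theorem A.** *Let $N\ge1$ and $e$ be integers such that:*

* **(H1)** *$N\bar\omega\in\pi^*H^4(B)$, where $\bar\omega\in H^4(M)$ is the non-equivariant class underlying $\omega$;*
* **(H2)** *$\omega$ restricts to $eu^2$ at every point of $F$.*

*Then the following hold in $K^{-d}(B)[1/N]$.*

1. *If $e=0$, then $I$ is rigid.*
2. *If $e<0$, then $I=0$.*
3. *If $e>0$, then $I_{n,h}=0$ whenever $h^2>4en+e^2$.*
4. *If moreover $N(\omega-eu^2)\in\pi^*H^4(B)$ in $H^4_S(M)$, then $I_{n,h}=I_{n+h+e,\,h+2e}$.*

For $N=1$ this is the integral K-theoretic theorem for all levels, all simply connected $G$, and all fibre dimensions.

Under the hypothesis of Liu and Ma, the class $\omega-eu^2$ has some finite order $N$. Theorem A then implies their rigidity and vanishing statements, and it also controls all torsion prime to $N$.

The hypotheses are weaker than the earlier ones even when $B$ is a point. Condition (H1) does not involve the action, and (H2) is numerical. For $\mathrm{Spin}(2l)$ at level $m$, (H2) says that $m\sum n_j^2-\sum m_i^2=2e$ at each fixed point, where $n_j$ and $m_i$ are the rotation numbers of $V$ and $TX$.

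**Corollary B.** *Suppose that $X$ is connected and that the Hurewicz map $\pi_2(X)\to H_2(X;\mathbb Q)$ is zero. Then (H1) implies (H2) for some $e$. In particular, if $\lambda(TX)\in\pi^*H^4(B)$ and the action is nontrivial, then $\pi_!\operatorname{Wit}(TX)=0$ in $K_S^{-d}(B)[[q]]$.*

For $B$ a point and $b_2(X)=0$, the last statement is due to Liu [Li].

**Theorem C.** *Suppose instead that $TX$ has an equivariant spin$^c$ structure with determinant line $\det W$, where $W$ is an equivariant complex bundle of positive rank. Let $c_1(W)$ be divisible by $\nu\ge1$. In the definition of $I$, insert the further factor*
$$\Lambda_{-y^{-1}}(W^*)\otimes\bigotimes_{j\ge1}\Lambda_{-yq^j}(W)\otimes\Lambda_{-y^{-1}q^j}(W^*),$$
*and put $\omega=\kappa(P)_S+\lambda(W-TX)_S$. If (H1) and (H2) hold, then statements 1–3 hold in $K^{-d}(B)[1/N][y]/(y^\nu-1)$.*

This extends [LMZ2, Theorem 2.1] to all levels. Section 6 shows that $N$ must be inverted in general, and that (H2) cannot be relaxed to an inequality.

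### Method and credit

We compare expansions of the fixed point formula by means of the fixed sets of finite cyclic subgroups. This strategy comes from [Ta, BT, LMZ1]. The language of quadratic forms and cocharacters follows [An]. Two steps make the strategy work integrally at every level.

The first is an integral reduction to a torus (Section 3). It uses anti-invariant theta series [Lo, Ka] and the interpretation of the Weyl–Kac formula as a push-forward along $G/T$; see [Ga]. The second is an extension lemma for a line bundle on the fixed set (Section 4). No modularity is used.

## 2. A general theorem

### Standard facts

Let $Y$ be a closed $S$-manifold.

* **(F1)** If $Z\supset Y^S$ is a closed invariant submanifold, then $K_S^*(Y,Z)$ is annihilated by a product of factors $1-z^j$, where each $j$ is the order of an isotropy group in $Y\setminus Z$ [Se, §4].
* **(F2)** The equivariant first Chern class identifies the group of equivariant line bundles on $Y$ with $H^2_S(Y)$ [HY].
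* **(F3)** The kernel of $H^4_S(Y)\to H^4(Y)$ is $uH^2_S(Y)$, by the Gysin sequence.
* **(F4)** Rotating a path between two fixed points gives an equivariant map $S^2\to Y$. The degree of an equivariant line bundle on this sphere is the difference of its weights at the two points.

### Notation

Let $G$ be a compact connected Lie group with maximal torus $T$ and Weyl group $\mathcal W$, and choose positive roots $\alpha>0$. Put $\Gamma=\operatorname{Hom}(S,T)$, and write characters as $t^\mu$ with $\mu\in\Gamma^*$. Then $\pi_1G=\Gamma/\Gamma_0$, where $\Gamma_0$ is the coroot lattice.

The group $H^4(BT)=\operatorname{Sym}^2\Gamma^*$ consists of the integer-valued quadratic forms on $\Gamma$. For any quadratic form $A$, define a linear form $A_\delta$ by
$$A_\delta(\gamma)=A(\gamma+\delta)-A(\gamma)-A(\delta).$$

For $v\in\Gamma\otimes\mathbb Q$, the substitution $t\mapsto tq^v$ sends $t^\mu q^n$ to $t^\mu q^{n+\mu(v)}$. Identities between series are understood coefficient by coefficient. The series
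$$\vartheta(x)=(1-x^{-1})\prod_{j\ge1}(1-q^jx)(1-q^jx^{-1})$$
satisfies
$$\vartheta(xq^r)=(-1)^rx^{-r}q^{-r(r+1)/2}\,\vartheta(x),\qquad r\in\mathbb Z.\tag{1}$$

### The data

Let $\mathcal O$ be a commutative ring with no additive torsion, in which $N$ and the order of the torsion subgroup of $\pi_1G$ are invertible. A subscript $\mathcal O$ denotes the tensor product with $\mathcal O$. Suppose we are given the following.

**(a)** A homomorphism $G\to\mathrm{Spin}^c(2k)$ with $k\geq1$, an equivariant principal $G$-bundle $P\to M$, and an equivariant isomorphism $P\times_G\mathbb R^{2k}\cong TX\oplus\mathbb R^{2k-d}$.

These give $TX$ a spin$^c$ structure. Write $\mathbb R^{2k}=\bigoplus_{i=1}^k\mathbb C_{\beta_i}$ as an oriented $T$-module, and let $c\in\Gamma^*$ be the determinant character. Then $c\equiv\sum\beta_i \pmod{2\Gamma^*}$.

**(b)** A class $A\in H^4(BG)$, which we also regard as a quadratic form on $\Gamma$. Put
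$$Q=A+\tfrac12\sum_i\beta_i^2,\qquad Q'=Q+\tfrac12\sum_{\alpha>0}\alpha^2.$$
We require $Q'$ to be positive definite.

**(c)** A homomorphism $\chi:\pi_1G\to\mathcal O^\times$ that is trivial on the image of the boundary map $\pi_2M\to\pi_1G$ of $P$.

**(d)** A series $f\in R(G)_{\mathcal O}[[q]]$ such that $\tilde f=t^{c/2}f|_T$ satisfies
$$\tilde f(tq^\delta)=\chi(\delta)(-1)^{c(\delta)}\,t^{-Q_\delta}q^{-Q(\delta)}\,\tilde f(t)\qquad(\delta\in\Gamma).\tag{2}$$

Write $f(P)$ for the associated series of virtual bundles.

**Theorem D.** *Put $I=\pi_!(\operatorname{Wit}(TX)\otimes f(P))$ and $\omega=A(P)_S$. If (H1) and (H2) hold, then statements 1–3 of Theorem A hold in $K^{-d}(B)_{\mathcal O}$. Statement 4 also holds if $\chi=1$.*

Sections 3–5 prove this. We first deduce the results of Section 1.

**Proof of Theorem A.** Choose $2k\ge\max(d,4)$. Use the group $G\times\mathrm{Spin}(2k)$ and the fibre product of $P$ with the spin frame bundle of $TX\oplus\mathbb R^{2k-d}$. Take
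$$\mathcal O=\mathbb Z[1/N],\qquad A=\kappa-\lambda,\qquad \chi=1,\qquad f=\sum q^nE_n.$$
Then $c=0$, and $Q$ is the quadratic form of $\kappa$. Levels of positive energy representations are nonnegative and the group is semisimple, so $Q'$ is positive definite.

Equation (2) says that the weight $\mu$ in $E_n$ and the weight $\mu+Q_\delta$ in $E_{n+\mu(\delta)+Q(\delta)}$ have equal multiplicities. This is the invariance of an integrable character under the translations of the affine Weyl group [Ka, Proposition 3.7 and (6.5.2)]. ∎

**Proof of Corollary B.** Write $N\bar\omega=\pi^*\omega_B$. By (F3) and (F2), $N\omega-\pi^*\omega_B=u\,c_1(L)_S$ for an equivariant line bundle $L$. If $\omega$ restricts to $e_xu^2$ at $x\in F$, then $L$ has weight $Ne_x$ at $x$.

Each component of $F$ submerses onto $B$, so it meets a given fibre $X$. Since $L$ has degree zero on every sphere in $X$, (F4) shows that $e_x$ is constant.

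For the last statement take $G=1$ and $E=\mathbb C$. If $F\neq\emptyset$, then $e=-\frac12\sum m_i^2<0$. If $F=\emptyset$, then (H2) holds with $e=-1$. ∎

**Proof of Theorem C.** Let $r$ be the rank of $W$. In the proof of Theorem A, replace $\mathrm{Spin}(2k)$ by
$$G_1=\{(g,g')\in\mathrm{Spin}^c(2k)\times U(r):\det g=\det g'\}.$$
This is an extension of $U(1)$ by $\mathrm{Spin}(2k)\times SU(r)$, so $c$ identifies $\pi_1G_1$ with $\mathbb Z$. Let $w_1,\dots,w_r$ be the weights of $\mathbb C^r$, so that $c=\sum w_j$. Take
$$\mathcal O=\mathbb Z[1/N][y]/(y^\nu-1),\qquad A=\kappa+\lambda(\mathbb C^r-\mathbb R^{2k}),$$
$$\chi(\delta)=y^{-c(\delta)},\qquad f=\prod_j\vartheta(yt^{w_j})\cdot\sum_n q^nE_n .$$
Then $Q=\kappa+\frac12\sum w_j^2$ is semidefinite, and it is definite on the Lie algebra of the centre. So (b) holds. Condition (c) holds because $\nu$ divides $c_1(W)$. Condition (d) follows from (1) and the translation invariance of the character of $E$. ∎

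## 3. Reduction to a torus

Let $M'=P/T$, with projection $p:M'\to M$. Then $P\to M'$ is an equivariant principal $T$-bundle. The vertical tangent bundle $T_p$ of $p$ is associated with the complex $T$-module $\bigoplus_{\alpha>0}\mathbb C_\alpha$.

The family $\pi p:M'\to B$ therefore carries data (a) for the group $T$. The list of the $\beta_i$ is enlarged by the positive roots, and $c$ becomes $c'=c+2\rho$, where $2\rho=\sum_{\alpha>0}\alpha$.

Restrict $A$ and $\chi$ to $T$. Then $Q$ becomes $Q'$, and $\omega$ becomes $p^*\omega$. Conditions (b), (c), (H1), (H2) and the extra hypothesis of statement 4 are all inherited. It remains to supply (d).

**Lemma 1.** *There is $f'\in R(T)_{\mathcal O}[[q]]$ which satisfies (2) with $c',Q'$ in place of $c,Q$, and for which*
$$p_!\big(\operatorname{Wit}(T_p)\otimes f'(P)\big)=f(P).$$

*Proof.* Put $D=t^\rho\prod_{\alpha>0}\vartheta(t^\alpha)$. This series is anti-invariant under $\mathcal W$ and is not a zero divisor.

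On bundles associated with $P$, the map $p_!$ is induced by the index map $R(T)=K_G(G/T)\to R(G)$. By [AB], that map is
$$\phi\longmapsto\sum_{w\in\mathcal W}w\Big(\phi\big/\prod_{\alpha>0}(1-t^{-\alpha})\Big).$$
So, writing $\tilde f'=t^{c'/2}f'$, the required push-forward identity follows from
$$\sum_{w\in\mathcal W}\operatorname{sgn}(w)\,w\tilde f'=g,\qquad\text{where } g=D\tilde f.\tag{3}$$

Consider formal sums of monomials $t^\mu q^n$ with $\mu\in c'/2+\Gamma^*$ and $n\in\mathbb Z$. Define $U_w=\operatorname{sgn}(w)\,w$ for $w\in\mathcal W$, and for $\delta\in\Gamma$ define
$$U_\delta(t^\mu q^n)=\chi(\delta)^{-1}(-1)^{c'(\delta)}\,t^{\mu+Q'_\delta}\,q^{\,n+\mu(\delta)+Q'(\delta)}.$$
The exponent of $q$ is an integer, because $2Q'(\delta)\equiv c'(\delta)\pmod 2$. The functions $Q'$, $\chi$ and $(-1)^{c'}$ are $\mathcal W$-invariant. Hence these operators define an action of $\widehat{\mathcal W}=\Gamma\rtimes\mathcal W$.

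Invariance under $\Gamma$ is exactly equation (2) for $c',Q'$. By (1) and (2), the series $g$ is $\Gamma$-invariant. It is also fixed by the $U_w$. Write $g=\sum_\mu g_\mu$ with $g_\mu\in t^\mu\mathcal O[[q]]$. Then
$$U_{\hat w}\,g_\mu=g_{\hat w\mu}\qquad(\hat w\in\widehat{\mathcal W}).$$

Identify $\Gamma\otimes\mathbb R$ with its dual by $v\mapsto Q'_v$. The action on the exponents $\mu$ becomes the standard affine action, so each stabilizer $\widehat{\mathcal W}_\mu$ is finite. If $\mu=Q'_v$, the action on monomials preserves $n-Q'(v)$. An element that fixes $\mu$ therefore also fixes the exponent of $q$.

We claim that if $g_\mu\ne0$, then $\widehat{\mathcal W}_\mu$ meets the affine Weyl group $\Gamma_0\rtimes\mathcal W$ trivially. Point stabilizers in the affine Weyl group are generated by reflections [Bo, V.3.3]. So otherwise $\mu$ is fixed by a reflection, which acts as $U_{j\alpha^\vee}U_{s_\alpha}$ for some root $\alpha$ and integer $j$. We have $\chi(\alpha^\vee)=1$, and $c'(\alpha^\vee)=2\rho(\alpha^\vee)$ is even. This operator therefore multiplies $g_\mu$ by $-1$. It also fixes $g_\mu$, so $2g_\mu=0$ and $g_\mu=0$. This proves the claim.

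Consequently, if $g_\mu\ne0$, the finite group $\widehat{\mathcal W}_\mu$ embeds in $\Gamma/\Gamma_0=\pi_1G$, and its order is invertible in $\mathcal O$. Choose one $\mu$ in each $\widehat{\mathcal W}$-orbit on which $g_\mu\neq0$, and put
$$\tilde f'=\sum_{\mu\text{ chosen}}\frac1{|\widehat{\mathcal W}_\mu|}\sum_{\delta\in\Gamma}g_{\mu+Q'_\delta}.$$
This series is obtained from $g$ by deleting some terms and rescaling the others, so it lies in $t^{c'/2}R(T)_{\mathcal O}[[q]]$. It is $\Gamma$-invariant. Finally,
$$\sum_{w\in\mathcal W} U_w\tilde f'=\sum_{\mu\text{ chosen}}\frac1{|\widehat{\mathcal W}_\mu|}\sum_{\hat w\in\widehat{\mathcal W}}g_{\hat w\mu}=g,$$
which is (3). ∎

By $(\pi p)_!=\pi_!p_!$ and the projection formula, the family $M'\to B$ with the series $f'$ has the same index $I$. **It therefore suffices to prove Theorem D for $G=T$.**

## 4. The extension lemma

Let $P$ be an equivariant principal $T$-bundle over a closed $S$-manifold $Y$. Let $L_\mu$ be the equivariant line bundle associated with $\mu\in\Gamma^*$, and let $\ell_\mu$ be its underlying non-equivariant bundle.

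Over a component $C$ of $Y^S$, the circle acts on $P$ through a cocharacter $\gamma_C\in\Gamma$. Thus $L_\mu|_C=\ell_\mu z^{\mu(\gamma_C)}$. Similarly, over a component of $Y^{\mathbb Z/r}$, the group $\mathbb Z/r$ acts on $P$ through a single homomorphism to $T$. Hence
$$\gamma_C\equiv\gamma_{C'}\pmod{r\Gamma}\quad\text{if $C$ and $C'$ lie in the same component of }Y^{\mathbb Z/r}.\tag{4}$$

For $A\in\operatorname{Sym}^2\Gamma^*$, define an equivariant line bundle $\Lambda$ on $Y^S$ by
$$\Lambda|_C=\ell_{A_{\gamma_C}}\,z^{A(\gamma_C)}.$$
Writing $A$ as a sum of products of two characters and expanding gives
$$A(P)_S\big|_{Y^S}=A(P)\big|_{Y^S}+u\,c_1(\Lambda)_S\qquad\text{in }H^*(Y^S)[u].\tag{5}$$

**Lemma 2.** *Let $\pi:Y\to B$ be an invariant map. Suppose that $N\,A(P)=\pi^*\omega_B$ in the ordinary cohomology group $H^4(Y)$, for some $\omega_B\in H^4(B)$. Then every integer power of $\Lambda$ lies in the image of*
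$$K_S(Y)[1/N]\to K_S(Y^S)[1/N].$$

*Proof.* Replacing $A$ by $jA$ replaces $\Lambda$ by $\Lambda^j$. So it suffices to treat $\Lambda$.

By (F3), $N\,A(P)_S-\pi^*\omega_B=ux$ for some $x\in H^2_S(Y)$. Since $u$ is not a zero divisor in $H^*(Y^S)[u]$, equation (5) gives $x|_{Y^S}=N\,c_1(\Lambda)_S$. By (F2), $\Lambda^N$ extends to an equivariant line bundle on $Y$. This proves the lemma for $N=1$.

For general $N$, put $R=\mathbb Z[1/N][z,z^{-1}]$ and $\mathcal D=K_S(Y^S)[1/N]$. Then $\mathcal D$ is a finitely generated $R$-module. Let $\mathcal C\subset\mathcal D$ be the image of $K_S(Y)[1/N]$. It suffices to show that $\Lambda\in\mathcal C_{\mathfrak m}$ for each maximal ideal $\mathfrak m$ of $R$.

The field $R/\mathfrak m$ is finite, of characteristic $p\nmid N$. Let $r$ be the multiplicative order of $z$ in this field. Put $Z=Y^{\mathbb Z/r}$, and let $\mathcal C'\subset\mathcal D$ be the image of $K_S(Z)[1/N]$. An isotropy group in $Y\setminus Z$ has order $j$ not divisible by $r$, so $1-z^j\notin\mathfrak m$. By (F1), $\mathcal C_{\mathfrak m}=\mathcal C'_{\mathfrak m}$.

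By (4), the weights $A(\gamma_C)$ of $\Lambda$ are congruent modulo $r$ within each component of $Z$. So there is a unit $\zeta$ of $\mathcal C'$, given by a power of $z$ on each component of $Z$, such that all weights of $\Lambda_1=\zeta\Lambda$ are divisible by $r$. Note that $\Lambda_1^N\in\mathcal C'$.

For a line bundle $\ell$ on a compact manifold, $\ell-1$ is nilpotent in K-theory. Also $z^r-1\in\mathfrak m$. Therefore both $\Lambda_1-1$ and $p$ are nilpotent in $\mathcal D/\mathfrak m^j\mathcal D$, for every $j\geq1$. In that ring $\Lambda_1$ has $p$-power order, so it is a power of $\Lambda_1^N$. Thus
$$\Lambda_1\in\mathcal C'+\mathfrak m^j\mathcal D\qquad\text{for all }j.$$
Krull's intersection theorem, applied to $(\mathcal D/\mathcal C')_{\mathfrak m}$, gives $\Lambda_1\in\mathcal C'_{\mathfrak m}$. Hence $\Lambda\in\mathcal C'_{\mathfrak m}=\mathcal C_{\mathfrak m}$. ∎

## 5. Proof of Theorem D for a torus

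### 5.1 Normalization

Now $TX\oplus\mathbb R^{2k-d}=\bigoplus_iL_{\beta_i}$ is a sum of equivariant complex line bundles. Write $c=\sum\beta_i+2\eta$. The given spin$^c$ structure is the complex one twisted by $L_\eta$.

We pass to the complex spin$^c$ structure and replace $f$ by $t^\eta f$. This changes neither $I$ nor $\tilde f$, so we may assume $c=\sum\beta_i$. We also multiply $f$ by $\prod_{j\ge1}(1-q^j)^{2k-d}$, which preserves (2). In terms of the new $f$, the original index is
$$I=\pi_!\Big(\operatorname{Wit}(TX\oplus\mathbb R^{2k-d})\otimes f(P)\Big).$$

The series $f$ has the following finiteness property.

$(*)$ *For every $v\in\Gamma\otimes\mathbb Q$, only finitely many terms $t^\mu q^n$ of $f$ have $n+\mu(v)$ below any given bound.*

For $v\in\Gamma$ this follows from (2). A general $v$ is a convex combination of finitely many lattice points, so $(*)$ holds for it too.

For $r\in\mathbb Q$ put
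$$\vartheta_r(x)=\begin{cases}\vartheta(xq^r)&r\notin\mathbb Z,\\ \vartheta(xq^r)/(1-x^{-1})&r\in\mathbb Z.\end{cases}$$
If $br\in\mathbb Z$ with $b\geq1$, this is a unit of $\mathbb Z[x,x^{-1}]((q^{1/b}))$, because its leading coefficient is a power of $x$ up to sign. For $v\in\frac1b\Gamma$ we may therefore define
$$\Psi_v=\frac{f(tq^v)}{\prod_i\vartheta_{\beta_i(v)}(t^{\beta_i})}\in R(T)_{\mathcal O}((q^{1/b})).$$
Then $I=\pi_!\Psi_0(P)$, and $\Psi_0$ contains no negative powers of $q$. Equations (1) and (2) give
$$\Psi_{v+\delta}=\chi(\delta)\,t^{-A_\delta}\,q^{A(v)-A(v+\delta)}\,\Psi_v\qquad(\delta\in\Gamma).\tag{6}$$

For a component $C$ of $F$, write $m_i=\beta_i(\gamma_C)$ and $x_i=L_{\beta_i}|_C=\ell_{\beta_i}z^{m_i}$. Hypothesis (H2) says that $A(\gamma_C)=e$ for all $C$.

Define a line bundle $\mathcal N$ on $F$, with trivial $S$-action, by $\mathcal N|_C=\ell_{A_{\gamma_C}}$. For $Y=M$, the bundle in Lemma 2 is $\Lambda=\mathcal Nz^e$. So there are classes
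$$\xi_j\in K_S(M)[1/N]\quad(j\in\mathbb Z),\qquad \xi_j|_F=\mathcal N^{-j},\qquad \xi_0=1.$$
Put
$$J_j=\pi_!\big(\xi_j\Psi_0(P)\big).$$
Then $J_0=I$, and no $J_j$ contains a negative power of $q$. We shall relate $J_j$ to $J_{j+1}$.

### 5.2 Localization without loss of torsion

Let $Y$ be a component of the fixed set of a closed subgroup of $S$. Averaging shows that $Y\to B$ is a submersion, and so it is a fibre bundle. Its stable vertical tangent bundle is the sum of those $L_{\beta_i}$ on which the subgroup acts trivially. This complex structure defines a Gysin map $\pi^Y_!$. We identify its target with $K_S^{-d}(B)$ by Bott periodicity.

If $Y$ is a component of $M^{\mathbb Z/b}$ and $C\subset Y$, then the normal bundle of $C$ in $Y$ has Euler class
$$\varepsilon_{C,b}=\prod_{i:\ m_i\ne0,\ b\mid m_i}(1-x_i^{-1}).$$
For every $\phi\in K_S(Y)_{\mathcal O}$ we have
$$\pi_!^Y\phi=\sum_{C\subset Y}\pi^C_!\big(\phi|_C\,/\,\varepsilon_{C,b}\big),\tag{7}$$
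both in $K^{-d}(B)_{\mathcal O}((z))$ and in $K^{-d}(B)_{\mathcal O}((z^{-1}))$.

To prove (7), invert all $1-z^j$ with $j\ge1$. By (F1), restriction to $Y^S$ becomes an isomorphism. Each $\varepsilon_{C,b}$ becomes invertible, since the classes $\ell_{\beta_i}-1$ are nilpotent. The self-intersection formula then expresses $\phi$ as the sum of the push-forwards of the classes $\phi|_C/\varepsilon_{C,b}$. Apply $\pi^Y_!$, and note that each $1-z^j$ is a unit in both $\mathbb Z((z))$ and $\mathbb Z((z^{-1}))$.

Laurent polynomials embed in both modules of Laurent series, so (7) loses no torsion. A formula of this kind is proved analytically in [LMZ1].

### 5.3 Expansions at a rational slope

The contribution of $C$ to $I$ has the form
$$\Phi_C=f(P)|_C\cdot\prod_\theta(1-\theta)^{-1}.$$
Here $\theta$ runs over the elements $q^jx_i^{\pm1}$, for all $i$ and all $j\ge1$, and over the elements $x_i^{-1}$ with $m_i\ne0$. Each $\theta$ is a line bundle times a monomial $q^jz^h$ with $(j,h)\ne(0,0)$.

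Fix $s=a/b$ in lowest terms, with $b\geq1$, and fix a sign $\pm$. Call $\theta$ *small* if $j+(s\pm\epsilon)h>0$ for all sufficiently small $\epsilon>0$. Expand
$$(1-\theta)^{-1}=\begin{cases}\ \ \sum_{r\ge0}\theta^r&\text{if $\theta$ is small},\\ -\sum_{r\ge1}\theta^{-r}&\text{otherwise}.\end{cases}$$
Multiplying out gives a formal sum $\Phi_C^{s,\pm}$ of monomials $q^nz^h$, with coefficients in $K(C)_{\mathcal O}$.

To see that this is well defined, apply the substitution $\Sigma_s:z\mapsto zq^s$, which is injective on formal sums. After substitution, the ratio of each geometric series has nonnegative $q$-order. Only finitely many ratios have $q$-order below any given bound. Those of $q$-order zero all involve positive powers of $z$ for the sign $+$, and negative powers for the sign $-$. All but finitely many $\theta$ are small. Together with $(*)$, these facts show that each monomial receives finitely many contributions.

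They also show that $\Sigma_s\Phi_C^{s,\pm}$ lies in the ring
$$K(C)_{\mathcal O}((z))((q^{1/b}))\qquad\text{or}\qquad K(C)_{\mathcal O}((z^{-1}))((q^{1/b})),$$
according to the sign. In that ring, the definition of $\Psi$ gives
$$\Sigma_s\Phi^{s,\pm}_C=\Psi_{s\gamma_C}(P)|_C\,/\,\varepsilon_{C,b}.\tag{8}$$
Indeed, $\Sigma_s$ sends $x_i$ to $x_iq^{sm_i}$, and $sm_i$ is an integer exactly when $b\mid m_i$.

Let $b_0\ge1$ be a common multiple of all the nonzero weights $m_i$ on all components $C$. The set of small $\theta$ can change only at slopes in $\frac1{b_0}\mathbb Z$. Hence
$$\Phi_C^{s,+}=\Phi_C^{s+1/b_0,\,-}\qquad\text{for }s\in\tfrac1{b_0}\mathbb Z.\tag{9}$$

Applying $\pi_!^C$ coefficient by coefficient, define
$$J_j^{s,\pm}=\sum_C\pi^C_!\big(\mathcal N^{-j}\Phi^{s,\pm}_C\big).$$
Equations (7) and (8) with $s=0$ and $b=1$ give $J_j^{0,+}=J_j$.

### 5.4 The two expansions agree

**Lemma 3.** *$J_j^{s,+}=J_j^{s,-}$ for every $s\in\mathbb Q$ and $j\in\mathbb Z$.*

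*Proof.* Write $s=a/b$ in lowest terms. Let $Y$ be a component of $M^{\mathbb Z/b}$ that meets $F$. Choose a component $C_0$ of $F\cap Y$ and put $\gamma=\gamma_{C_0}$. By (4), for each $C\subset Y$ we can write
$$\gamma_C=\gamma+b\delta_C,\qquad \delta_C\in\Gamma.$$

Change the action on $P|_Y$ by letting $g\in S$ act as $p\mapsto g\cdot p\cdot\gamma(g)^{-1}$. The subgroup $\mathbb Z/b$ now acts trivially. So $P|_Y$ becomes an equivariant bundle for the circle $\bar S=S/(\mathbb Z/b)$. The standard character of $\bar S$ is $z^b$, and the cocharacter of the new action at $C$ is $\delta_C$. This has two consequences.

First, by (F4) for $\bar S$, the element $\delta_C=\delta_C-\delta_{C_0}$ lies in the image of $\pi_2Y\to\pi_1T$. Hence $\chi(\delta_C)=1$, by (c).

Second, (H1) restricts to $Y$ and does not involve the action. So Lemma 2 applies to $\bar S$. Pulling back along $S\to\bar S$, we obtain $\phi_Y\in K_S(Y)[1/N]$ with
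$$\phi_Y|_C=\big(\ell_{A_{\delta_C}}\,z^{\,bA(\delta_C)}\big)^{-a}\qquad\text{for all }C\subset Y.$$

Now return to the original action on $P$. By (H2),
$$A(\gamma_C)=A(\gamma)=A(\gamma_C-b\delta_C)=A(\gamma_C)-b\,A_{\delta_C}(\gamma_C)+b^2A(\delta_C).$$
Thus $A_{\delta_C}(\gamma_C)=bA(\delta_C)$, which means that
$$\phi_Y|_C=\big(L_{A_{\delta_C}}|_C\big)^{-a}.$$

Apply (6) with $v=s\gamma$ and $\delta=a\delta_C$, so that $v+\delta=s\gamma_C$. The power of $q$ in (6) is trivial, because $A(s\gamma)=A(s\gamma_C)=s^2e$. Therefore
$$\Psi_{s\gamma_C}(P)|_C=\big(\phi_Y\,\Psi_{s\gamma}(P)\big)\big|_C .$$

The class $\xi_j|_C=\mathcal N^{-j}|_C$ does not involve $z$, so it is unchanged by $\Sigma_s$. Use (8), and apply (7) to each power of $q$. This gives
$$\Sigma_s\sum_{C\subset Y}\pi_!^C\big(\mathcal N^{-j}\Phi_C^{s,\pm}\big)=\pi^Y_!\big(\xi_j\,\phi_Y\,\Psi_{s\gamma}(P)\big).$$
The right side does not depend on the sign. Sum over $Y$ and use the injectivity of $\Sigma_s$. ∎

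### 5.5 Conclusion

Apply (9) and Lemma 3 alternately, passing through the slopes $0,1/b_0,\dots,1$. This gives
$$J_j=J_j^{0,+}=J_j^{1,+}.$$
Next use (8) at $s=1$ and at $s=0$, together with (6) for $v=0$ and $\delta=\gamma_C$. Since $A_{\gamma_C}(\gamma_C)=2e$, we get
$$\Sigma_1\Phi_C^{1,+}=\chi(\gamma_C)\,\mathcal N^{-1}z^{-2e}q^{-e}\,\Phi_C^{0,+}.$$
As $M$ is connected, (F4) and (c) show that $\chi_0=\chi(\gamma_C)$ does not depend on $C$. (If $F$ is empty, all $J_j$ vanish by (7), and we take $\chi_0=1$.) Hence
$$\Sigma_1J_j=\chi_0\,z^{-2e}q^{-e}J_{j+1}.$$
In terms of coefficients, this reads
$$(J_j)_{n,h}=\chi_0\,(J_{j+1})_{n+h+e,\ h+2e}.\tag{10}$$
Iterating in either direction gives
$$I_{n,h}=\chi_0^{\,j}\,(J_j)_{\,n+jh+j^2e,\ h+2je}\qquad(j\in\mathbb Z).$$
No $J_j$ contains a negative power of $q$. So $I_{n,h}=0$ as soon as $n+jh+j^2e<0$ for some integer $j$.

Such a $j$ exists if $e=0$ and $h\ne0$, and it always exists if $e<0$. This proves statements 1 and 2.

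If $e>0$, choose $j$ with $|h+2je|\le e$. Then
$$4e(n+jh+j^2e)=4en+(h+2je)^2-h^2\le4en+e^2-h^2,$$
which proves statement 3.

Under the hypothesis of statement 4, the coefficient of $u$ in (5) gives $N\,c_1(\mathcal N)=0$. Thus
$$(\mathcal N-1)(1+\mathcal N+\dots+\mathcal N^{N-1})=0.$$
The second factor is $N$ plus a nilpotent element, so $\mathcal N=1$ in $K(F)[1/N]$. We may then take all $\xi_j=1$. For $\chi=1$, equation (10) is now statement 4. This completes the proof of Theorem D. ∎

## 6. Sharpness

Let $S$ act on $X=\mathbb{CP}^1$ through $\operatorname{diag}(z^r,z^{-r})\in SU(2)$, where $r\geq1$. Let $H$ be the hyperplane bundle and put $x=c_1(H)_S$. Then $x$ restricts to $\pm ru$ at the two poles. Also $TX=H^2$ and $\lambda(TX)_S=2x^2$. The spin index is
$$\pi_!(H^j)=\frac{z^{rj}-z^{-rj}}{z^r-z^{-r}}.$$

**Example 1: the primes dividing $N$ must be excluded.** Fix $N\ge2$ and take $r=N$. Let $B$ be the lens space $S^3/(\mathbb Z/4N)$, and let $L$ be a line bundle whose class $l$ generates $H^2(B)=\mathbb Z/4N$. On $M=X\times B$ take the spin bundle
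$$V=(H^2\otimes L^2)_{\mathbb R}\oplus\mathbb R^4.$$
Let $E$ be the level one representation for $\mathrm{Spin}(6)$ whose lowest energy space is the vector representation. Then
$$\omega=2(x+l)^2-2x^2=4xl .$$
This class has order exactly $N$. So the hypothesis of [LM, Theorem 1.2] holds, and so do (H1) and (H2) with $e=0$. However, the constant term of $I$ in $q$ is
$$\pi_!(V\otimes\mathbb C)=(z^N+z^{-N})(L^2-L^{-2}).$$
Under the isomorphism $c_1:\widetilde K(B)\cong H^2(B)$, the class $L^2-L^{-2}$ corresponds to $4l$, which has order $N$. So rigidity fails at every prime dividing $N$. For $N=2$ we even have $p_1(V)_S=p_1(TX)_S$ integrally.

*Remark.* Theorem 2.2 of the arXiv version of [LMZ2] states a variant with a weaker hypothesis. It asks only that, for each nontrivial closed subgroup $K\subset S$, the restriction of $\omega-eu^2$ to $M^K\times BK$ be pulled back from $M^K$. Example 1 satisfies this. Indeed, $M^K$ is either $F$, where $\omega=\pm4Nul=0$, or $M$, where $x$ restricts to $\bar x+Nu$ and $\omega$ restricts to $4\bar xl$. So that variant does not hold as stated. Their Theorem 2.1, which assumes $\omega=eu^2$, is unaffected.

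**Example 2: (H2) cannot be relaxed to an inequality.** Let $B$ be a point and $r=3$. Take the $SU(2)$-bundle $Hz\oplus(Hz)^{-1}$ and the level one representation with $E_0=\mathbb C^2$. Condition (H1) holds with $N=1$, because $H^4(X)=0$.

The class $\omega=(x+u)^2-2x^2$ restricts to $-2u^2$ at one pole and to $-14u^2$ at the other. Both coefficients are negative, but the constant term of $I$ in $q$ is $z-z^{-1}$. So $I$ is neither zero nor rigid.
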